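\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G_n}
\newcommand{\X}{\mathcal X}
\renewcommand{\H}{\mathcal H}
\newcommand{\St}{\mathcal S}
\newcommand{\I}{\mathcal I}
\newcommand{\Ln}{\mathcal L_n}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dksd}{DKSD}

\title{Fisher-Efficient Minimum Stein Discrepancy Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimum diffusion kernel Stein discrepancy (DKSD) estimators fit unnormalised models at the parametric rate, but their asymptotic variance generally exceeds that of maximum likelihood. We show that this gap closes when the kernel is whitened by the empirical covariance of the Stein features, with a ridge parameter $\lambda_n$. If the features have $q>2$ moments, the Cram\'er--Rao bound is attained for every regular model and kernel if and only if $\lambda_n\to0$ and $\lambda_n\gtrsim n^{-\min(1/2,\,1-2/q)}$. The moment condition is sharp: with only two moments, no estimator that sees the model through its scores at the data can be efficient in general. A gradient-free diffusion matrix gets around this obstruction. It gives an efficient estimator for models that are differentiable in quadratic mean and locally bounded below, with no smoothness in the data variable.
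\end{abstract}

\section{Introduction}

Many statistical models have a density $p_\theta=\tilde p_\theta/Z(\theta)$ whose normalising constant cannot be computed. Score matching \cite{hyv} avoids $Z(\theta)$, but can be far less accurate than maximum likelihood \cite{khr}. Barp, Briol, Duncan, Girolami and Mackey \cite{barp} placed it within a larger family, the minimum Stein discrepancy estimators. Their main result is a central limit theorem for DKSD estimators, with a sandwich covariance that depends on a kernel and a diffusion matrix. They left open how these should be chosen for efficiency. Later central limit theorems \cite{mats,oates} also fix the kernel and have sandwich covariances.

Efficiency of Stein estimators has so far been studied mainly for a fixed set of test functions. Liu et al.\ \cite{liu} reach the Cram\'er--Rao bound when the Fisher score lies in the span of finitely many Stein features. Kume and Walker \cite{kw} and Nagai and Yano \cite{ny1} improve on score matching by adding finitely many Stein moment conditions \cite{ebner}, and \cite{liu,ny1} observe that the variance approaches the bound as this set is enlarged. The cases in which score matching and related scoring rules happen to be efficient are characterised in \cite{ny1,ny2}. Outside Stein's method, efficiency can be reached by simulating many noise samples \cite{gh}, or by plugging in a nonparametric estimate of a smooth density \cite{ueh}.

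Our construction comes from a different literature. Weighting moment conditions by their inverse covariance is due to Hansen \cite{hansen}. Carrasco and Florens extended this to a continuum of conditions \cite{cf1}, and showed that the optimal variance equals the Cram\'er--Rao bound exactly when the Fisher score is in their closed span \cite{cf2}. The closest estimator to ours is the kernel method of Bennett and Kallus \cite{bk} for conditional moment restrictions, which is analysed for bounded moment functions and $\lambda_n\gg n^{-1/2}$. Covariance-regularised Stein discrepancies have also been used for testing \cite{hsb}.

This paper determines when that idea makes a Stein estimator efficient. We replace the sandwich covariance of \cite{barp} by the inverse Fisher information (Theorem~\ref{thm:main}), with no Poincar\'e inequality and no assumption that the Stein equation can be solved in the kernel space. We find the exact range of ridge parameters for which this holds (Theorem~\ref{thm:range}). We prove that under the moment conditions of \cite{barp} the same goal is out of reach for every score-based estimator (Theorem~\ref{thm:two}). Finally, we remove all conditions on the score by changing the Stein operator (Theorem~\ref{thm:dqm}). Section~\ref{sec:est} defines the estimators, Section~\ref{sec:theory} states the results and Section~\ref{sec:ex} gives examples. The proofs are collected in the supplementary material.

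\section{Minimum Stein Discrepancy Estimators with a Learned Kernel}\label{sec:est}

Let $\X\subset\R^d$ be open, let $\Theta\subset\R^k$ be compact, and let $\P_\theta$ have a positive density $p_\theta$ on $\X$. We observe IID points $X_1,\dots,X_n$ from $\Q=\P_{\theta_*}$, whose density is $p_*$. We write $\Q f=\int f\,\dd\Q$, denote the empirical measure by $\Q_n$, and set $\G=\sqrt n(\Q_n-\Q)$.

Let $K$ be a continuous matrix-valued kernel with continuous derivatives of order one in each argument. Its reproducing kernel Hilbert space (RKHS) $\H$ consists of $C^1$ vector fields. Given a diffusion matrix $m_\theta:\X\to\R^{d\times d}$ with $p_\theta m_\theta$ locally Lipschitz, the diffusion Stein operator is
\[
\St_\theta g(x)=\frac{\nabla\cdot(p_\theta m_\theta g)(x)}{p_\theta(x)}=\ip{g}{\xi_\theta(x)}_\H ,\qquad g\in\H .
\]
We call $\xi_\theta(x)\in\H$ the \emph{Stein feature}. The inner products $\ip{\xi_\theta(x)}{\xi_{\theta'}(y)}$ are explicit and do not involve $Z$; for $\theta=\theta'$ they form the Stein kernel of \cite{barp}. With $\hat\mu_\theta=\Q_n\xi_\theta$ we have
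\[
\dksd_{K,m}(\Q_n\|\P_\theta)=\sup_{\|g\|\le1}|\Q_n\St_\theta g|=\|\hat\mu_\theta\| .
\]
The \emph{pilot} $\tilde\theta_n$ is any measurable minimiser of this quantity. It is the $V$-statistic version of the estimator in \cite{barp}.

\subsection{Example 1: Whitened DKSD Estimators}

For $\lambda_n>0$, replace the squared norm of $\H$ by $\Q_n(\St_{\tilde\theta_n}g)^2+\lambda_n\|g\|^2$. This gives a new RKHS, with a data-dependent kernel $\hat K$. Writing $\hat C=\Q_n[\xi_{\tilde\theta_n}\otimes\xi_{\tilde\theta_n}]$, we define
\begin{equation}\label{eq:loss}
\Ln(\theta)=n\dksd_{\hat K,m}(\Q_n\|\P_\theta)^2=n\ip{\hat\mu_\theta}{(\hat C+\lambda_n)^{-1}\hat\mu_\theta},
\qquad \hat\theta_n\in\operatorname*{argmin}_{\theta\in\Theta}\Ln(\theta).
\end{equation}
Thus $\hat\theta_n$ is itself a minimum DKSD estimator. When $m=\Id$, it uses the model only through the scores $\nabla\log p_\theta(X_i)$.

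A discrepancy is a divergence if the Stein features separate distributions. For efficiency we use a slightly stronger property. The features are \emph{complete} at $\theta$ if the conditions $f\|\xi_\theta\|\in L^1(\P_\theta)$ and $\P_\theta[f\xi_\theta]=0$ force $f$ to be almost everywhere constant. The next result is a variant of the separation arguments in \cite{bsgm}. It covers Gaussian and inverse multiquadric kernels.

\begin{proposition}[\textbf{Complete Stein Features}]\label{prop:complete}
Let $\X$ be connected and $m_\theta$ invertible. Let $K(x,y)=\Id\int e^{i\omega\cdot(x-y)}\Lambda(\dd\omega)$, where $\Lambda$ is a finite symmetric measure with full support and finite second moments. Then the features are complete at $\theta$. If $\X=\R^d$ and $\P_\theta\|\xi_\theta\|<\infty$, then also $\P_\theta\xi_\theta=0$.
\end{proposition}

\subsection{Example 2: Gradient-Free DKSD Estimators}

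Let $w\in C^1(\R^d)$ be positive on $\X$ and zero elsewhere, with
\begin{equation}\label{eq:w}
|w|+\|\nabla w\|\lesssim\inf_{\theta\in\Theta}\tilde p_\theta\quad\text{on }\X .
\end{equation}
The choice $m_\theta=(w/\tilde p_\theta)\Id$ gives $\St_\theta g=\nabla\cdot(wg)/\tilde p_\theta$, in which the density is never differentiated. Operators of this type appear in \cite{fo}. Choosing $w$ requires only a pointwise lower bound on $\tilde p_\theta$.

\subsection{Implementing the Estimators}

Let $G_{\theta\theta'}$ be the $n\times n$ matrix with entries $\ip{\xi_\theta(X_i)}{\xi_{\theta'}(X_l)}$. The Woodbury identity gives
\[
\Ln(\theta)=\frac1{n\lambda_n}\mathbf 1^\top\Big[G_{\theta\theta}-G_{\theta\tilde\theta_n}\big(G_{\tilde\theta_n\tilde\theta_n}+n\lambda_n\Id\big)^{-1}G_{\tilde\theta_n\theta}\Big]\mathbf 1 .
\]
Whitening therefore costs one matrix factorisation. For natural exponential families with $m$ independent of $\theta$, the loss is a convex quadratic.

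For models that are rough in $\theta$ we use Le Cam's discretisation and one-step correction \cite[Section 5.7]{vdv}. Let $\tilde\theta_n$ now minimise $\|\hat\mu_\theta\|$ over the grid $\Theta\cap n^{-1/2}\mathbb Z^k$. Put $W=(\hat C+\lambda_n)^{-1}$ and $J_j=\sqrt n(\hat\mu_{\tilde\theta_n+e_j/\sqrt n}-\hat\mu_{\tilde\theta_n})$, and set
\begin{equation}\label{eq:step}
\check\theta_n=\tilde\theta_n-\hat\Gamma^{-1}\big(\ip{J_j}{W\hat\mu_{\tilde\theta_n}}\big)_{j\le k},\qquad \hat\Gamma_{ij}=\ip{J_i}{WJ_j}.
\end{equation}
If this is undefined we take $\check\theta_n=\tilde\theta_n$. The update is a finite-difference Riemannian gradient step on the whitened loss, with $\hat\Gamma$ estimating the information tensor of \cite{barp}.

\section{Theoretical Properties of Whitened Estimators}\label{sec:theory}

\begin{assumption}\label{a:model}
The map $\theta\mapsto\P_\theta$ is injective and $\theta_*\in\operatorname{int}\Theta$. The model is differentiable in quadratic mean at $\theta_*$, that is,
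$\|\sqrt{p_{\theta_*+t}}-\sqrt{p_*}-\frac12t^\top\dot\ell\sqrt{p_*}\|_{L^2}=o(|t|)$
for some $\dot\ell\in L^2(\Q)^k$. The Fisher information $\I=\Q[\dot\ell\dot\ell^\top]$ is invertible.
\end{assumption}

\begin{assumption}\label{a:stein}
For every $\theta\in\Theta$, we have $\P_\theta\xi_\theta=0$ and the features are complete.
\end{assumption}

\begin{assumption}[with exponent $q$]\label{a:mom}
The map $\theta\mapsto\sqrt{p_\theta}\in L^2$ is Lipschitz. There are functions $F,L$ with $\|\xi_\theta\|\le F$ and $\|\xi_\theta-\xi_{\theta'}\|\le L|\theta-\theta'|$ for all $\theta,\theta'$, and
$\sup_\theta\big(\|F\|_{L^q(\P_\theta)}+\|L\|_{L^2(\P_\theta)}\big)<\infty$.
\end{assumption}

The envelopes in \cite{barp} correspond to $q=2$. We ask for them uniformly over the model, and we add Hellinger regularity, but we drop the three $\theta$-derivatives required there. Consistency is a conclusion and is not assumed.

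Let $\Delta_n=\G\dot\ell$. An estimator $T_n$ is \emph{efficient} if $\sqrt n(T_n-\theta_*)=\I^{-1}\Delta_n+o_P(1)$. This is equivalent to being regular with limit law $\mathcal N(0,\I^{-1})$, which is the best possible \cite[Chapter 8]{vdv}. Define $A:\H\to L^2(\Q)$ by $Ag=\St_{\theta_*}g$, so that $AA^*$ is the integral operator of the Stein kernel. We first record why a fixed kernel is not enough.

\begin{proposition}[\textbf{Central Limit Theorem for a Fixed Kernel}]\label{prop:fixed}
Under Assumptions \ref{a:model}--\ref{a:mom} with $q=2$,
\[
\sqrt n(\tilde\theta_n-\theta_*)=\Gamma^{-1}\G[AA^*\dot\ell]+o_P(1),\qquad\Gamma_{ij}=\ip{A^*\dot\ell_i}{A^*\dot\ell_j}.
\]
Hence $\tilde\theta_n$ is efficient if and only if $AA^*$ maps $\operatorname{span}(\dot\ell_1,\dots,\dot\ell_k)$ into itself.
\end{proposition}

This criterion is the kernel analogue of those in \cite{ny1,ny2}. Our main result is that whitening makes it unnecessary. Consider the condition
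\begin{equation}\label{eq:range}
\lambda_n\to0\qquad\text{and}\qquad\liminf_{n\to\infty}n^{\gamma}\lambda_n>0,\qquad\text{where }\gamma=\min\{1/2,\,1-2/q\}.
\end{equation}

\begin{theorem}[\textbf{Efficiency of Whitened DKSD}]\label{thm:main}
Suppose Assumptions \ref{a:model}--\ref{a:mom} hold with $q\in(2,\infty]$, and that $\lambda_n$ satisfies \eqref{eq:range}. Then $\hat\theta_n$ is efficient, and in particular
\[
\sqrt n(\hat\theta_n-\theta_*)\xrightarrow{d}\mathcal N(0,\I^{-1}).
\]
Moreover:
\begin{enumerate}
\item[(i)] $\Ln(\theta_*+h/\sqrt n)-\Ln(\theta_*)=-2h^\top\Delta_n+h^\top\I h+o_P(1)$, uniformly over $h$ in compact sets;
\item[(ii)] $\Ln(\theta_*)-\Ln(\hat\theta_n)\xrightarrow{d}\chi^2_k$;
\item[(iii)] if a prior density $\pi$ is bounded, and is continuous and positive at $\theta_*$, then the total variation distance between the law proportional to $\pi e^{-\Ln/2}$ and $\mathcal N(\hat\theta_n,\I^{-1}/n)$ tends to zero in probability.
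\end{enumerate}
\end{theorem}

By (i), the loss $\Ln/2$ has the same local expansion as the negative log-likelihood. By (iii), the generalised posterior of \cite{mats} becomes asymptotically calibrated once its kernel is whitened. The choice $\lambda_n=n^{-1/2}$ is valid for all $q\ge4$, and $\lambda_n=1/\log n$ is valid for all $q>2$. The range \eqref{eq:range} cannot be enlarged for any $q$.

\begin{theorem}[\textbf{Necessity of the Ridge Condition}]\label{thm:range}
Let $q\in(2,\infty]$, and let $(\lambda_n)$ be a positive sequence that violates \eqref{eq:range}. Take $\P_\theta=\mathcal N(\theta,1)$, $\Theta=[-1,1]$, $\theta_*=0$ and $m=1$. There is a kernel for which Assumptions \ref{a:model}--\ref{a:mom} hold with exponent $q$ and $\hat\theta_n$ is not efficient. If $\lambda_n\to0$, the kernel can be chosen so that $\sqrt n\,\hat\theta_n$ is not tight.
\end{theorem}

One would like Theorem~\ref{thm:main} to hold for $q=2$, perhaps with a cleverer estimator. This is impossible. Let $\mathcal B$ be the set of smooth $b:\R\to[0,1]$ with $\int b'(x)^2(1+x^2)^{-1}\dd x<\infty$, and consider the exponential families
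\begin{equation}\label{eq:cauchy}
\tilde p^{\,b}_\theta(x)=\frac{\exp(\theta\arctan x+b(x))}{1+x^2},\qquad\theta\in[-1,1].
\end{equation}
With a Gaussian kernel and $m=1$, each family satisfies Assumptions \ref{a:model}--\ref{a:mom} with $q=2$, as well as the envelope conditions of \cite{barp}. Call an estimator \emph{score-based} if it is a measurable function, the same for all $b$, of the $X_i$ and of all derivatives $b'(X_i),b''(X_i),\dots$. These values determine the score and all its derivatives at the data, for every $\theta$.

\begin{theorem}[\textbf{Impossibility with Two Moments}]\label{thm:two}
No score-based estimator is efficient at $\theta_*=0$ for every $b\in\mathcal B$.
\end{theorem}

The obstruction is that a density can change abruptly between data points without affecting the observed scores. The gradient-free operator uses the values $\tilde p_\theta(X_i)$, which reveal such changes. It needs no assumption on the score, not even its existence.

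\begin{theorem}[\textbf{Efficiency without Smoothness}]\label{thm:dqm}
Let $\X$ be connected and let Assumption~\ref{a:model} hold. Suppose that $\theta\mapsto\sqrt{\tilde p_\theta}\in L^2$ is continuous on $\Theta$ and differentiable at $\theta_*$, and that $\inf_\theta\tilde p_\theta$ is bounded away from zero on compact subsets of $\X$. Then a weight $w$ satisfying \eqref{eq:w} exists. For any such $w$, any kernel as in Proposition~\ref{prop:complete}, and $\lambda_n=n^{-1/2}$, the gradient-free estimator $\check\theta_n$ in \eqref{eq:step} is efficient.
\end{theorem}

\section{Illustrations}\label{sec:ex}

\subsection{High dimension: the Gaussian location model}

Take $\P_\theta=\mathcal N(\theta,\Id)$, $\theta_*=0$, $m=\Id$ and $K=e^{-|x-y|^2/2}\Id$. The field $A^*\dot\ell_j$ is a multiple of $e^{-|x|^2/4}e_j$. Proposition~\ref{prop:fixed} then gives the influence function $(3/2)^{1+d/2}xe^{-|x|^2/4}$, whose covariance is $(9/8)^{1+d/2}\Id$. The fixed kernel thus loses a factor exponential in $d$. After whitening, the asymptotic covariance is $\Id$ for every $d$.

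\subsection{Heavy tails: products of Student-t experts}

Let $\tilde p_\theta(x)=\prod_j(1+(a_j^\top x)^2)^{-\theta_j}$ with known, pairwise non-parallel filters $a_j$. Let $\Theta$ lie in the interior of the natural parameter space. Efficient estimation of such models was singled out as a goal in \cite{barp}. For $m=\Id$ and a Gaussian kernel, both $F$ and $L$ can be taken constant. Theorem~\ref{thm:main} applies with $\lambda_n=n^{-1/2}$, and both stages are convex quadratic problems.

\subsection{Rough densities: the Laplace location model}

For $\tilde p_\theta(x)=e^{-|x-\theta|}$ the score is discontinuous in $\theta$, so the central limit theorem of \cite{barp} does not apply. Theorem~\ref{thm:dqm} does, with $w=1/\cosh$. It also covers all the families \eqref{eq:cauchy}, with the single weight $w(x)=1/(1+x^2)$, and it continues to do so when $b$ is merely bounded and measurable.

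\section{Conclusion}

Minimum Stein discrepancy estimators can match the first-order accuracy of maximum likelihood without simulation and without the normalising constant. For the whitened estimator we have identified the exact ridge and moment conditions under which this happens. Our results are asymptotic, for a fixed and correctly specified model. They do not say how large $n$ must be, and we expect this to grow with the dimension and with the separation between modes. Efficiency also gives up bias-robustness whenever $\dot\ell$ is unbounded. Finite-sample bounds that trade these effects off through $\lambda_n$ remain open.

\begin{thebibliography}{99}\small
\bibitem{barp} A.~Barp, F.-X. Briol, A.~B. Duncan, M.~Girolami and L.~Mackey. Minimum Stein discrepancy estimators. \emph{NeurIPS}, 2019. arXiv:1906.08283.
\bibitem{bsgm} A.~Barp, C.-J. Simon-Gabriel, M.~Girolami and L.~Mackey. Targeted separation and convergence with kernel discrepancies. \emph{JMLR}, 25, 2024.
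\bibitem{bk} A.~Bennett and N.~Kallus. The variational method of moments. \emph{JRSS B}, 85, 2023. arXiv:2012.09422.
\bibitem{cf1} M.~Carrasco and J.-P. Florens. Generalization of GMM to a continuum of moment conditions. \emph{Econometric Theory}, 16:797--834, 2000.
\bibitem{cf2} M.~Carrasco and J.-P. Florens. On the asymptotic efficiency of GMM. \emph{Econometric Theory}, 30:372--406, 2014.
\bibitem{ebner} B.~Ebner, A.~Fischer, R.~E. Gaunt, B.~Picker and Y.~Swan. Stein's method of moments. arXiv:2305.19031.
\bibitem{fo} M.~A. Fisher and C.~J. Oates. Gradient-free kernel Stein discrepancy. \emph{NeurIPS}, 2023.
\bibitem{gh} M.~U. Gutmann and A.~Hyv\"arinen. Noise-contrastive estimation of unnormalized statistical models, with applications to natural image statistics. \emph{JMLR}, 13:307--361, 2012.
\bibitem{hsb} O.~Hagrass, B.~Sriperumbudur and K.~Balasubramanian. Minimax optimal goodness-of-fit testing with kernel Stein discrepancy. \emph{Bernoulli}, 32:299--324, 2026.
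\bibitem{hansen} L.~P. Hansen. Large sample properties of generalized method of moments estimators. \emph{Econometrica}, 50:1029--1054, 1982.
\bibitem{hyv} A.~Hyv\"arinen. Estimation of non-normalized statistical models by score matching. \emph{JMLR}, 6:695--709, 2005.
\bibitem{khr} F.~Koehler, A.~Heckett and A.~Risteski. Statistical efficiency of score matching: the view from isoperimetry. \emph{ICLR}, 2023.
\bibitem{kw} A.~Kume and S.~G. Walker. On Stein's method of moments and generalized score matching. arXiv:2602.06482, 2026.
\bibitem{lt} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{liu} S.~Liu, T.~Kanamori, W.~Jitkrittum and Y.~Chen. Fisher efficient inference of intractable models. \emph{NeurIPS}, 2019.
\bibitem{mats} T.~Matsubara, J.~Knoblauch, F.-X. Briol and C.~J. Oates. Robust generalised Bayesian inference for intractable likelihoods. \emph{JRSS B}, 84, 2022.
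\bibitem{ny1} M.~Nagai and K.~Yano. The geometry of Stein's method of moments: a canonical decomposition via score matching. arXiv:2603.12843, 2026.
\bibitem{ny2} M.~Nagai and K.~Yano. A unified approach for estimation of unnormalized models via Stein operators. arXiv:2610.29510, 2026.
\bibitem{ns} W.~K. Newey and R.~J. Smith. Higher order properties of GMM and generalized empirical likelihood estimators. \emph{Econometrica}, 72:219--255, 2004.
\bibitem{oates} C.~J. Oates. Minimum kernel discrepancy estimators. arXiv:2210.16357, 2022.
\bibitem{ueh} M.~Uehara, T.~Kanamori, T.~Takenouchi and T.~Matsuda. A unified statistically efficient estimation framework for unnormalized models. \emph{AISTATS}, 2020.
\bibitem{vdv} A.~W. van der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press, 1998.
\end{thebibliography}

\newpage
\appendix
\begin{center}{\Large\textbf{Supplementary Material}}\end{center}

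Appendix~\ref{app:back} contains the background tools and Appendix~\ref{app:feat} studies the Stein features. Appendix~\ref{app:eff} proves the efficiency results and Appendix~\ref{app:low} the lower bounds.

We write $\xi=\xi_{\theta_*}$, $\mu_\theta=\Q\xi_\theta$, $t=\theta-\theta_*$, $\theta_h=\theta_*+h/\sqrt n$ and $\lambda=\lambda_n$. Note that $A^*f=\Q[f\xi]$, and put $C=A^*A=\Q[\xi\otimes\xi]$. The space of centred functions in $L^2(\Q)$ is $L^2_0(\Q)$; it contains each $\dot\ell_j$. Constants in $\lesssim$ do not depend on $n$ or $\theta$, and $c>0$ may change from line to line.

\section{Background Material}\label{app:back}

We use three standard facts. Here the $\varepsilon_i$ are independent random signs.
\begin{itemize}
\item \emph{Symmetrisation} \cite[Lemma 6.3]{lt}. For independent Banach-valued $Y_i$ and $r\ge1$, $\E\|\sum(Y_i-\E Y_i)\|^r\le2^r\E\|\sum\varepsilon_iY_i\|^r$.
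\item \emph{Kahane--Khintchine} \cite[Theorem 4.7]{lt}. For vectors $y_i$ in a Hilbert space and $r\geq 1$, $(\E\|\sum\varepsilon_iy_i\|^r)^{1/r}\le c_r(\sum\|y_i\|^2)^{1/2}$.
\item \emph{Le Cam's third lemma} \cite[Example 6.7]{vdv}. Suppose $\sqrt nT_n=\G\psi+o_P(1)$ under $\Q$, with $\psi\in L^2_0(\Q)$, and let $f$ be bounded. Under sampling from the law proportional to $e^{f/\sqrt n}\Q$, we have $\sqrt nT_n\to\mathcal N(\Q[\psi f],\Q\psi^2)$ in distribution.
\end{itemize}

\begin{lemma}[\textbf{Chaining}]\label{lem:chain}
Let $T$ lie in a ball of radius $\delta$ in $\R^k$. Let $\eta_s$, $s\in T$, be integrable Hilbert-valued functions with $(\Q_n\|\eta_s-\eta_{s'}\|^2)^{1/2}\le L_n|s-s'|$. Then for $0<a\le1$,
\[
\E\sup_{|s-s'|\le a\delta}\|\G(\eta_s-\eta_{s'})\|\le c_k\sqrt a\,\delta\,\E L_n .
\]
\end{lemma}
\begin{proof}
Symmetrise and condition on the data. The process $n^{-1/2}\sum\varepsilon_i\eta_s(X_i)$ is continuous in $s$, and its increments have $L^{2k}$ norm $\lesssim L_n|s-s'|$. Let $T_j$ be a maximal $2^{-j}\delta$-separated subset of $T$. There are $\lesssim2^{jk}$ pairs in $T_j\cup T_{j+1}$ at distance at most $3\cdot2^{-j}\delta$. The largest increment over these pairs therefore has expectation $\lesssim(2^{jk})^{1/2k}L_n2^{-j}\delta=L_n2^{-j/2}\delta$. Choose $j_0$ with $2^{-j_0-1}<a\le2^{-j_0}$. Link $s$ and $s'$ through their nearest points in $T_j$ for $j\ge j_0$, and sum.
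\end{proof}

\section{Properties of the Stein Features}\label{app:feat}

\subsection{Proof of Proposition~\ref{prop:complete}: Completeness}

Put $\Psi=p_\theta m_\theta$. In the spectral representation of $\H$, the element $p_\theta(x)\xi_\theta(x)$ corresponds, up to conjugation, to
\[
\omega\mapsto\big(\nabla\cdot\Psi(x)+i\Psi(x)^\top\omega\big)e^{i\omega\cdot x}\quad\text{in }L^2(\Lambda).
\]
Since $\Lambda$ has full support, $p_\theta\|\xi_\theta\|\asymp\|\nabla\cdot\Psi\|+\|\Psi\|$. So $f\|\xi_\theta\|\in L^1(\P_\theta)$ implies that $f\Psi$ and $f\nabla\cdot\Psi$ are Lebesgue integrable. As $\Psi$ is continuous and invertible, $f$ is locally integrable.

If $\P_\theta[f\xi_\theta]=0$, the continuous function $\omega\mapsto\int f(\nabla\cdot\Psi+i\Psi^\top\omega)e^{i\omega\cdot x}\dd x$ vanishes $\Lambda$-almost everywhere, and hence everywhere. Fourier inversion gives $\int f\,\nabla\cdot(\Psi g)\,\dd x=0$ for all $g\in C_c^\infty(\X,\R^d)$. By mollification and dominated convergence this extends to compactly supported Lipschitz $g$. Taking $g=\Psi^{-1}\varphi$ with $\varphi\in C_c^\infty$ shows that $\nabla f=0$ in distributions. Since $\X$ is connected, $f$ is constant.

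For the last claim, every $g\in\H$ is bounded with bounded derivatives. Thus $\Psi g$ and its divergence are integrable on $\R^d$, and a cutoff argument gives $\int\nabla\cdot(\Psi g)=0$. \qed

\subsection{Expansion of the Mean}

The following local condition, with $q\in[2,4]$, is implied by Assumption~\ref{a:mom} with exponent at least $q$. We will also verify it for gradient-free features.
\begin{equation}\label{eq:local}
\|\xi_\theta\|\le F\ \text{ with }\sup_\theta\P_\theta F^q<\infty,\qquad\theta\mapsto\mu_\theta\text{ is continuous},\qquad\Q\|\xi_\theta-\xi\|^2\lesssim|t|^2 .
\end{equation}
Stein's identity lets us differentiate $\mu_\theta$ without differentiating $\xi_\theta$.

\begin{lemma}\label{lem:mean}
Under Assumptions \ref{a:model}--\ref{a:stein} and \eqref{eq:local}, we have $\mu_\theta=-A^*\rho_\theta+r_\theta$, where
\[
\|\rho_\theta-t^\top\dot\ell\|_{L^2(\Q)}=o(|t|),\qquad\|r_\theta\|=o(|t|^{2-2/q}).
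\]
Moreover, $\ker A^*$ consists of the constants, and $\|\mu_\theta\|\ge c|t|$ on $\Theta$.
\end{lemma}
\begin{proof}
Let $u=\sqrt{p_\theta/p_*}-1$, $\rho_\theta=\min(p_\theta/p_*,2)-1$ and $B_\theta=\{p_\theta>2p_*\}$. Assumption~\ref{a:model} gives $\|u-t^\top\dot\ell/2\|_{L^2(\Q)}=o(|t|)$. It follows that $\Q[u^2;|u|>\epsilon]=o(|t|^2)$ for each $\epsilon>0$. We always have $|\rho_\theta-2u|\le2|u|$, and $\rho_\theta-2u=u^2$ off $B_\theta$. This proves the claim about $\rho_\theta$. Also
\begin{equation}\label{eq:B}
\P_\theta(B_\theta)=\Q[(1+u)^2;B_\theta]\le12\,\Q[u^2;B_\theta]=o(|t|^2).
\end{equation}
Insert $p_\theta=p_*(1+\rho_\theta)+(p_\theta-2p_*)_+$ into $\P_\theta\xi_\theta=0$. This gives the decomposition, with
\[
r_\theta=-\Q[\rho_\theta(\xi_\theta-\xi)]-\int\xi_\theta\,(p_\theta-2p_*)_+\,\dd x .
\]
The first term is $O(|t|^2)$ by Cauchy--Schwarz. The second has norm at most $(\P_\theta F^q)^{1/q}\P_\theta(B_\theta)^{1-1/q}=o(|t|^{2-2/q})$.

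Assumption~\ref{a:stein} identifies $\ker A^*$. Since $\I$ is invertible, $\|A^*(t^\top\dot\ell)\|\ge c|t|$, which gives the lower bound near $\theta_*$. For $\theta\ne\theta_*$, completeness gives $\mu_\theta=\P_\theta[(p_*/p_\theta)\xi_\theta]\ne0$. Continuity and compactness finish the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:fixed}: Fixed Kernels}

Lemma~\ref{lem:chain} and Assumption~\ref{a:mom} give
\begin{equation}\label{eq:osc}
\E\sup_{|t|\le\delta}\|\G(\xi_\theta-\xi)\|\lesssim\delta .
\end{equation}
In particular $\sup_\theta\|\G\xi_\theta\|=O_P(1)$. With Lemma~\ref{lem:mean}, we obtain
\begin{equation}\label{eq:grow}
\sqrt n\|\hat\mu_{\theta_h}\|\ge c|h|-O_P(1)\qquad\text{uniformly over }\theta_h\in\Theta .
\end{equation}
Since $\sqrt n\hat\mu_{\theta_*}=\G\xi=O_P(1)$, it follows that $\sqrt n(\tilde\theta_n-\theta_*)=O_P(1)$. By \eqref{eq:osc} and Lemma~\ref{lem:mean}, $\sqrt n\hat\mu_{\theta_h}=\G\xi-A^*(h^\top\dot\ell)+o_P(1)$ uniformly on compact sets of $h$. The squared norm of the leading term is a strictly convex quadratic, minimised at $\Gamma^{-1}\G[AA^*\dot\ell]$. This proves the expansion.

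Efficiency is therefore equivalent to $AA^*\dot\ell=\Gamma\I^{-1}\dot\ell$. If $AA^*\dot\ell=D\dot\ell$ for some matrix $D$, then $\Gamma=D\I$, so this identity holds. The converse is immediate. \qed

The same argument applies to a loss $\ip{\hat\mu_\theta}{W_n\hat\mu_\theta}$, if $W_n$ converges in probability in operator norm to a fixed positive invertible $W_\infty$. The influence function is then a matrix multiple of $AW_\infty A^*\dot\ell$.

\section{Proofs of Efficiency}\label{app:eff}

An exponent $q>4$ implies the exponent $4$, with the same $\gamma$. So we assume $2<q\le4$, in which case $\lambda\gtrsim n^{2/q-1}\ge n^{-1/2}$. We work in whitened coordinates:
\begin{gather*}
V=(C+\lambda)^{-1/2},\qquad\zeta=V\xi,\qquad\Sigma=\Q[\zeta\otimes\zeta]=VCV\preceq\Id,\qquad\Sigma_n=\Q_n[\zeta\otimes\zeta],\\
U=\G\zeta,\qquad M=V(\hat C+\lambda)V,\qquad y_h=\sqrt n\,V\mu_{\theta_h},\qquad E_h=V\G(\xi_{\theta_h}-\xi).
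\end{gather*}
With $Y_h=y_h+E_h$, we have $\sqrt n\,V\hat\mu_{\theta_h}=U+Y_h$, and so
\begin{equation}\label{eq:white}
\Ln(\theta_h)=\ip{U+Y_h}{M^{-1}(U+Y_h)}.
\end{equation}

\subsection{The Estimated Covariance}

The noise $U$ has diverging norm and depends on $M$. The key step is that $M$ nevertheless acts on $U$ like the identity.

\begin{lemma}\label{lem:white}
Suppose $\Q\xi=0$, $\Q\|\xi\|^q<\infty$, $\Q_n\|\xi_{\tilde\theta_n}-\xi\|^2=O_P(1/n)$ and \eqref{eq:range} holds. Then $\E\|\Sigma_n\|=O(1)$, $\|U\|=o_P(\lambda^{-1/2})$, and
\[
\|M^{-1}-\Id\|=o_P(1),\qquad\|M^{-1}U-U\|=o_P(1).
\]
\end{lemma}
\begin{proof}
We have $\lambda\|\zeta\|^2=\ip{\xi}{\lambda(C+\lambda)^{-1}\xi}\le\|\xi\|^2$. As $\lambda\to0$, this converges to the squared norm of the projection of $\xi$ onto $\ker C$, which is zero almost surely. By dominated convergence,
\[
\E\|U\|^2=\Q\|\zeta\|^2=o(1/\lambda),\qquad\epsilon_n:=n^{1-q/2}\Q\|\zeta\|^q=o(n^{1-q/2}\lambda^{-q/2})=o(1).
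\]
Write $\zeta_i=\zeta(X_i)$ and $D_i=\zeta_i\otimes\zeta_i-\Sigma$. Since $1<q/2\le2$, symmetrisation gives
\[
\E\|\Sigma_n-\Sigma\|_\HS^{q/2}\lesssim n^{-q/2}\,\E\Big(\sum_i\|\zeta_i\|^4\Big)^{q/4}\le\epsilon_n .
\]
In particular $\E\|\Sigma_n\|=O(1)$. Next decompose
\[
(\Sigma_n-\Sigma)U=n^{-3/2}\sum_{i\ne l}D_i\zeta_l+n^{-3/2}\sum_i\|\zeta_i\|^2\zeta_i-n^{-1}\Sigma U .
\]
The last term is $o_P(1)$. The middle term has norm at most
\[
\|\Sigma_n\|^{1/2}\,n^{-1}\Big(\sum_i\|\zeta_i\|^4\Big)^{1/2}=O_P(\epsilon_n^{2/q}).
\]
For the first term, let $S$ be a uniformly random subset of $\{1,\dots,n\}$. Then
\[
\sum_{i\ne l}D_i\zeta_l=4\,\E_S\Big[\Big(\sum_{i\in S}D_i\Big)\Big(\sum_{l\notin S}\zeta_l\Big)\Big].
\]
For fixed $S$ the two factors are independent, and the second is centred with covariance at most $n\Id$. The expected norm of their product is thus at most $\sqrt n\,\E\|\sum_{i\in S}D_i\|_\HS$. By Jensen's inequality this is at most $n^{3/2}\E\|\Sigma_n-\Sigma\|_\HS=o(n^{3/2})$. Hence $(\Sigma_n-\Sigma)U=o_P(1)$.

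Finally, let $\nu=V(\xi_{\tilde\theta_n}-\xi)$, so that $\Q_n\|\nu\|^2=O_P(1/(n\lambda))$. Then
\[
\|V\hat CV-\Sigma_n\|\le2\|\Sigma_n\|^{1/2}(\Q_n\|\nu\|^2)^{1/2}+\Q_n\|\nu\|^2=O_P((n\lambda)^{-1/2}).
\]
Multiplying by $\|U\|$ gives $o_P(1/(\sqrt n\lambda))=o_P(1)$. Since $M-\Id=V\hat CV-\Sigma$, both $\|M-\Id\|$ and $\|(M-\Id)U\|$ are $o_P(1)$. The claims for $M^{-1}$ follow.
\end{proof}

\subsection{Local Expansion}

\begin{lemma}\label{lem:lan}
Suppose Assumptions \ref{a:model}--\ref{a:stein}, \eqref{eq:local} and \eqref{eq:range} hold, and put $v_h=VA^*(h^\top\dot\ell)$. Uniformly for bounded $h,h'$,
\[
\|y_h+v_h\|\to0,\qquad\ip{v_h}{v_{h'}}-h^\top\I h'\to0 .
\]
For every bounded deterministic sequence $h=h_n$,
\[
\ip{y_h}{U}=-h^\top\Delta_n+o_P(1),\qquad\|E_h\|(1+\|U\|)=o_P(1).
\]
\end{lemma}
\begin{proof}
Since $\|VA^*\|\le1$ and $\|V\|\le\lambda^{-1/2}$, Lemma~\ref{lem:mean} gives
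\[
\|y_h+v_h\|\le\sqrt n\|\rho_{\theta_h}-n^{-1/2}h^\top\dot\ell\|_{L^2(\Q)}+\sqrt{n/\lambda}\,\|r_{\theta_h}\|=o(1)+o\big((\lambda n^{1-2/q})^{-1/2}\big)=o(1).
\]
The operator $\Pi_\lambda=AV^2A^*=AA^*(AA^*+\lambda)^{-1}$ converges strongly to the projection onto $(\ker A^*)^\perp=L^2_0(\Q)$. So $\Pi_\lambda\dot\ell_j\to\dot\ell_j$ in $L^2(\Q)$. This yields
\[
\ip{v_h}{v_{h'}}=h^\top\Q[\dot\ell\,(\Pi_\lambda\dot\ell)^\top]h'=h^\top\I h'+o(1),\qquad\ip{v_h}{U}=h^\top\G\Pi_\lambda\dot\ell=h^\top\Delta_n+o_P(1).
\]
Because $\Sigma\preceq\Id$, we have $\E\ip{y_h+v_h}{U}^2\le\|y_h+v_h\|^2\to0$. Lastly, $\E\|E_h\|^2\lesssim1/(n\lambda)$ by \eqref{eq:local}, and $\|U\|=o_P(\lambda^{-1/2})$ as in Lemma~\ref{lem:white}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: Efficiency of Whitened DKSD}

By Proposition~\ref{prop:fixed}, $\Q_n\|\xi_{\tilde\theta_n}-\xi\|^2\le|\tilde\theta_n-\theta_*|^2\Q_nL^2=O_P(1/n)$. Lemma~\ref{lem:white} and \eqref{eq:white} then give, uniformly over $\theta_h\in\Theta$,
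\begin{equation}\label{eq:exp}
\Ln(\theta_h)-\Ln(\theta_*)=2\ip{Y_h}{U}+\|Y_h\|^2+o_P(1)(1+\|Y_h\|^2).
\end{equation}
It remains to make Lemma~\ref{lem:lan} uniform in $h$.

\emph{Step 1: increments of $y_h$.} Let $R\ge1$ and $\delta=\min(R/\sqrt n,\operatorname{diam}\Theta)$, and let $\theta,\theta'\in\Theta$ be within $\delta$ of $\theta_*$. Stein's identity at $\theta$ and $\theta'$ gives
\[
\mu_\theta-\mu_{\theta'}=(\Q-\P_\theta)(\xi_\theta-\xi_{\theta'})+(\P_{\theta'}-\P_\theta)(\xi_{\theta'}-\xi)+(\P_{\theta'}-\P_\theta)\xi .
\]
By Cauchy--Schwarz and the Lipschitz property of $\sqrt{p_\theta}$, any $f$ satisfies
\[
\|(\P_\alpha-\P_\beta)f\|\lesssim|\alpha-\beta|\,\big((\P_\alpha+\P_\beta)\|f\|^2\big)^{1/2}.
\]
The first two terms therefore have norm $\lesssim\delta|\theta-\theta'|$. For the third, take $g=Ve$ with $\|e\|=1$. Then $\Q(Ag)^2\le1$ and $|Ag|\le\lambda^{-1/2}F$. The inequality in \eqref{eq:B} gives $\P_\theta(B_\theta)\lesssim\delta^2$, so
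\[
\P_\theta(Ag)^2\le2+\lambda^{-1}\P_\theta[F^2;B_\theta]\lesssim1+\lambda^{-1}\delta^{2-4/q},
\]
and likewise for $\theta'$. Since $\lambda^{-1/2}\delta^{1-2/q}\lesssim R^{1-2/q}\le R^{1/2}$, we conclude that
\[
\|y_h-y_{h'}\|\lesssim R^{1/2}|h-h'|\qquad\text{for }|h|,|h'|\le R .
\]

\emph{Step 2: uniform bounds.} Apply Lemma~\ref{lem:chain} to $\eta_h=\ip{y_h}{\zeta}$, for which $L_n\lesssim R^{1/2}\|\Sigma_n\|^{1/2}$. It shows that $h\mapsto\ip{y_h}{U}$ is asymptotically equicontinuous on compact sets. Since $y_0=0$, together with \eqref{eq:osc} it also gives
\[
\E\sup_{|h|\le R}|\ip{y_h}{U}|\lesssim R^{3/2},\qquad\E\sup_{|h|\le R}\|E_h\|\lesssim R\,(n\lambda)^{-1/2}.
\]
Summing over dyadic $R$, we obtain uniformly over $\theta_h\in\Theta$ that
\begin{equation}\label{eq:unif}
|\ip{y_h}{U}|\le O_P(1)(1+|h|)^{7/4},\qquad\|E_h\|(1+\|U\|)\le o_P(1)(1+|h|)^{7/4}.
\end{equation}
Part (i) follows from \eqref{eq:exp}, \eqref{eq:unif}, Lemma~\ref{lem:lan} and equicontinuity.

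\emph{Step 3: localisation.} Since $V\succeq c\,\Id$, the bound \eqref{eq:grow} gives $\|Y_h\|\ge c|h|-O_P(1)$. By \eqref{eq:exp} and \eqref{eq:unif},
\begin{equation}\label{eq:quad}
\Ln(\theta_h)-\Ln(\theta_*)\ge c|h|^2-O_P(1)\qquad\text{uniformly over }\theta_h\in\Theta .
\end{equation}
So $\hat h=\sqrt n(\hat\theta_n-\theta_*)$ is tight. By (i), $\hat h=\I^{-1}\Delta_n+o_P(1)$, and $\Ln(\theta_*)-\Ln(\hat\theta_n)=\Delta_n^\top\I^{-1}\Delta_n+o_P(1)$. This proves efficiency and (ii).

For (iii), the posterior density of $h$ is proportional to $\pi(\theta_h)\exp\{-(\Ln(\theta_h)-\Ln(\theta_*))/2\}$. By (i), this differs from $\pi(\theta_*)\exp(h^\top\Delta_n-h^\top\I h/2)$ by $o_P(1)$ uniformly on compact sets. By \eqref{eq:quad}, it is at most $O_P(1)e^{-c|h|^2}$. The difference is therefore $o_P(1)$ in $L^1(\dd h)$, and normalising gives (iii). \qed

\subsection{Proof of Theorem~\ref{thm:dqm}: Efficiency without Smoothness}

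\emph{The weight.} Choose nonnegative $\chi_j\in C_c^\infty(\X)$ whose positivity sets cover $\X$. Choose $c_j>0$ with $c_j(\chi_j+\|\nabla\chi_j\|)\le2^{-j}\min(1,\inf_\theta\tilde p_\theta)$ on $\X$. Then $w=\sum_jc_j\chi_j$ satisfies \eqref{eq:w}.

\emph{The features.} Fix any $w$ satisfying \eqref{eq:w}. For $g\in\H$, the field $wg$ lies in $W^{1,1}(\R^d)$, so $\P_\theta\St_\theta g=Z(\theta)^{-1}\int\nabla\cdot(wg)=0$. Since $p_\theta m_\theta=w\Id/Z(\theta)$ is $C^1$, Proposition~\ref{prop:complete} gives completeness. So Assumption~\ref{a:stein} holds.

Write $\xi_\theta=\Phi/\tilde p_\theta$, where $\Phi$ does not depend on $\theta$ and $\|\Phi\|\lesssim\inf_\theta\tilde p_\theta$. The features are uniformly bounded, and
\[
\|\xi_\theta-\xi_{\theta'}\|\lesssim\frac{|\tilde p_\theta-\tilde p_{\theta'}|}{\max(\tilde p_\theta,\tilde p_{\theta'})}\le\frac{2\,|\sqrt{\tilde p_\theta}-\sqrt{\tilde p_{\theta'}}|}{\sqrt{\tilde p_{\theta'}}} .
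\]
Taking $\theta'=\theta_*$ gives $\Q\|\xi_\theta-\xi\|^2\lesssim|t|^2$. For general $\theta'$, it shows that $\xi_\theta\to\xi_{\theta'}$ in $\P_{\theta'}$-probability as $\theta\to\theta'$, and hence in $\Q$-probability. By bounded convergence $\mu_\theta$ is continuous. Thus \eqref{eq:local} holds with $q=4$.

\emph{The pilot.} Symmetrisation and Kahane--Khintchine give $\sup_{n,\theta}\E\|\G\xi_\theta\|^{k+1}<\infty$. As $\theta_h$ runs over the grid, $h$ runs over part of a translate of $\mathbb Z^k$. Let $c$ be the constant of Lemma~\ref{lem:mean}. By Markov's inequality, the probability that $\|\G\xi_{\theta_h}\|>c|h|/2$ at some grid point with $|h|>R$ is
\[
\lesssim\sum_{|h|>R}|h|^{-k-1}\lesssim1/R .
\]
Outside this event, $\sqrt n\|\hat\mu_{\theta_h}\|\ge cR/2$ at all such points. At the grid point nearest $\theta_*$ we have $\sqrt n\|\hat\mu_\theta\|=O_P(1)$. Hence $\tilde h=\sqrt n(\tilde\theta_n-\theta_*)$ is tight.

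Each ball contains a bounded number of possible values of $\tilde h$. So any $o_P$ or $O_P$ statement valid for all bounded deterministic sequences holds at $\tilde h$ and at $\tilde h+e_j$. In particular $\Q_n\|\xi_{\tilde\theta_n}-\xi\|^2=O_P(1/n)$, and Lemmas~\ref{lem:white} and~\ref{lem:lan} apply.

\emph{The step.} We have $VJ_j=Y_{\tilde h+e_j}-Y_{\tilde h}$. By Lemma~\ref{lem:lan}, $\|VJ_j+v_{e_j}\|=o_P(1)$ and $\ip{VJ_j}{U}=-\Delta_{n,j}+o_P(1)$. Since $W=VM^{-1}V$, Lemma~\ref{lem:white} gives $\hat\Gamma=\I+o_P(1)$ and
\[
\sqrt n\ip{J_j}{W\hat\mu_{\tilde\theta_n}}=\ip{VJ_j}{M^{-1}(U+Y_{\tilde h})}=(\I\tilde h-\Delta_n)_j+o_P(1).
\]
Therefore $\sqrt n(\check\theta_n-\theta_*)=\tilde h-\I^{-1}(\I\tilde h-\Delta_n)+o_P(1)=\I^{-1}\Delta_n+o_P(1)$. \qed

\section{Proofs of the Lower Bounds}\label{app:low}

Both proofs are gliding-hump constructions. We create a large bias at one sample size, and then keep all later changes too small to undo it. Fix a smooth nondecreasing function $H$ with $H=0$ on $(-\infty,0]$ and $H=1$ on $[1,\infty)$.

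\subsection{Proof of Theorem~\ref{thm:range}: The Ridge Condition}

Here $\St_\theta g=g'-xg+\theta g$ and $\dot\ell(x)=x$.

Suppose first that $\lambda_n\not\to0$, and take $K(x,y)=w(x)w(y)e^{-(x-y)^2/2}$ with $w(x)=(1+x^2)^{-1/2}$. Its features are those of the Gaussian kernel with $m=w$. They are bounded and satisfy the assumptions for every $q$. Along a subsequence, $\lambda_n\to\lambda_\infty\in(0,\infty]$, and then $\lambda_n(\hat C+\lambda_n)^{-1}\to(\Id+C/\lambda_\infty)^{-1}$ in probability. By the remark after the proof of Proposition~\ref{prop:fixed}, the influence function along this subsequence lies in the range of $A$. It is thus bounded, and cannot equal $x$.

From now on $\lambda_n\to0$, and we restrict $n$ to a subsequence along which $n^\gamma\lambda_n\to0$. We build $K(x,y)=\sum_gg(x)g(y)$ from finite blocks of functions $g\in C_c^\infty(\R)$. For a block $\mathcal G$, let
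\[
F_{\mathcal G}^2=\sum_{g\in\mathcal G}\big(|g'|+(1+|x|)|g|\big)^2,
\]
and call $\sup_\theta\|F_{\mathcal G}\|_{L^q(\P_\theta)}$ its \emph{size}. If the sizes are summable, then Assumption~\ref{a:mom} and Stein's identity hold.

The first block is a single function $g_1\ge0$, $g_1\ne0$. On the event $\{\Q_ng_1>0\}$, both losses are strictly convex quadratics in $\theta$. On this event, $\tilde\theta_n$ and $\hat\theta_n$ are therefore continuous functions of the matrices $G_{\theta\theta'}$ with $\theta,\theta'\in\{0,1\}$.

\medskip\noindent\textbf{Claim.} \emph{Let $\mathcal G\ni g_1$ be finite, $j\ge1$ and $\epsilon>0$. There are $n\ge j$ and a block $\mathcal G'$ of size at most $\epsilon$, with $F_{\mathcal G'}\le\epsilon$ outside $[j,j+1]$, such that the kernel of $\mathcal G\cup\mathcal G'$ gives}
\begin{equation}\label{eq:bad}
\Pr\big(\Q_ng_1>0,\ \sqrt n\,\hat\theta_n>j\big)>1/4 .
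\end{equation}

The claim implies the theorem. Apply it for $j=1,2,\dots$. After step $j$, also add a small multiple of the $j$th member of a countable dense subset of $C_c^\infty(\R)$. By continuity, \eqref{eq:bad} survives if all later blocks have sufficiently small total size, which we arrange. We also make $\sum F_{\mathcal G'}$ converge locally uniformly, so that $K$ has the required derivatives. The function $\|\xi_\theta\|$ is then continuous and positive. If $\P_\theta[f\xi_\theta]=0$, then $\int f\,(p_\theta\varphi)'=0$ for all $\varphi\in C_c^\infty$, so $f$ is constant. Hence the features are complete, and $\sqrt n\,\hat\theta_n$ is not tight.

To prove the claim we use an explicit formula. Let $f=(f_1,\dots,f_N)^\top$ be linearly independent functions in $C_c^\infty$ whose span contains $g_1$. The functions $\St_0f_i$ are linearly independent, and $\Q f=-\Q[x\St_0f]$. Let $\Pi$ be the projection onto their span in $L^2(\Q)$, and write
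\[
\psi=\Pi x/\|\Pi x\|^2=a^\top\St_0f .
\]
Suppose $b_n=O_P(n^{-1/2})$, $J_n\to\Q f$ and $\Omega_n\to\Q[\St_0f\,\St_0f^\top]$ in probability. Solving the quadratic shows that the minimiser of $(b_n+\theta J_n)^\top\Omega_n^{-1}(b_n+\theta J_n)$ over $\Theta$ satisfies
\begin{equation}\label{eq:gmm}
\sqrt n\,\hat\theta_n=\sqrt n\,a^\top b_n+o_P(1).
\end{equation}

\emph{Case $q\le4$: a moment condition biased by an unobserved event.} Let $\Pi_0$ be the projection associated with $\mathcal G$. The function $x-\Pi_0x$ is centred and nonzero, and $\St_0C_c^\infty$ is dense in $L^2_0(\Q)$. So there is $g^\circ\in C_c^\infty$ with $\Q[(x-\Pi_0x)\St_0g^\circ]\ne0$. Let $f$ consist of $g^\circ$ and a basis of the span of $\mathcal G$. The coefficient $a^\circ$ of $g^\circ$ in $a$ is then nonzero.

Choose $\chi\in C_c^\infty$ with $\chi(j)=1$, and choose $\sigma_n$ with $\lambda_n\ll\sigma_n^2\ll n^{-\gamma}$. For a constant $\kappa$, let $\mathcal G'$ consist of the function
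\[
\sigma_n\big(g^\circ+\kappa n^{-1/2}\chi_n\big),\qquad\chi_n(x)=\chi(x)H(10n(x-j)).
\]
Its size is $\lesssim\sigma_n(1+n^{1/2-1/q})\to0$, and $F_{\mathcal G'}\lesssim\sigma_n$ outside $I_n=[j,j+1/(10n)]$.

With probability at least $9/10$, no observation lies in $I_n$. Outside $I_n$ we have $\St_\theta\chi_n=1\{x>j\}\St_\theta\chi$. This is a fixed bounded function, whose $\Q$-mean at $\theta=0$ is $-p_0(j)$. On this event the pilot tends to zero, and the ridge term vanishes in the limit because $\lambda_n/\sigma_n^2\to0$. So \eqref{eq:gmm} applies and gives
\[
\sqrt n\,\hat\theta_n=\G\psi-a^\circ\kappa\,p_0(j)+o_P(1).
\]
Choose $\kappa$ so that the shift equals $j$. The probability in \eqref{eq:bad} is then at least $1/2-1/10-o(1)$.

\emph{Case $q>4$: bias from the estimated covariance.} The mechanism is the many-moment bias studied in \cite{ns}. Let $f$ be a basis of the span of $\mathcal G$. The function $\psi$ is continuous, centred and nonzero, so we can choose a nonzero $\chi\in C_c^\infty$ supported in $\{\psi<0\}$. For a constant $\kappa>0$, put $s_n=\kappa\sqrt n\lambda_n\to0$. Let $\mathcal G'$ consist of the functions
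\[
\sqrt{s_n/N}\,\chi(x)\frac{\cos\omega x}{\omega},\qquad\sqrt{s_n/N}\,\chi(x)\frac{\sin\omega x}{\omega},\qquad\omega=N+1,\dots,2N .
\]
Then $F_{\mathcal G'}\lesssim\sqrt{s_n}$, uniformly in $x$ and $N$. Fix $n$ and let $N\to\infty$. The contribution of $\mathcal G'$ to each matrix $G_{\theta\theta'}$ converges almost surely to $\operatorname{diag}(s_n\chi(X_i)^2)$. By continuity it suffices to prove \eqref{eq:bad} for this limit.

The limit appends the coordinates $\sqrt{s_n}\chi(X_i)e_i$ to the feature of $X_i$, and leaves the pilot unchanged. Write $\tilde\St=\St_{\tilde\theta_n}$, and let $\H_{\mathcal G}$ be the RKHS of $\mathcal G$. The variational formula for \eqref{eq:loss} is
\[
\frac{\Ln(\theta)}n=\max_{g\in\H_{\mathcal G},\,v\in\R^n}\ \frac1n\sum_i\Big[2\big(\St_\theta g(X_i)+u_i\big)-\big(\tilde\St g(X_i)+u_i\big)^2\Big]-\lambda_n\big(\|g\|^2+|v|^2\big),
\]
where $u_i=\sqrt{s_n}\chi(X_i)v_i$. Put $\tau=s_n\chi^2/(s_n\chi^2+n\lambda_n)=\kappa\chi^2/(\kappa\chi^2+\sqrt n)$. Maximising over $v$ gives
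\[
\frac{\Ln(\theta)}n=\Q_n\tau+\max_{g\in\H_{\mathcal G}}\Big\{2\,\Q_n[\St_\theta g-\tau\tilde\St g]-\Q_n[(1-\tau)(\tilde\St g)^2]-\lambda_n\|g\|^2\Big\}.
\]
Thus \eqref{eq:gmm} applies with $b_n=\Q_n[\St_0f-\tau\tilde\St f]$, and
\[
\sqrt n\,\hat\theta_n=\G\psi-\kappa\,\Q[\chi^2\psi]+o_P(1).
\]
Choose $\kappa>0$ so that the shift equals $j$. The probability in \eqref{eq:bad} then tends to $1/2$. Taking $n$ large, and then $N$ large, proves the claim. \qed

\subsection{Proof of Theorem~\ref{thm:two}: Two Moments}

Suppose that $T_n$ is score-based and efficient for every $b\in\mathcal B$. Let $\Q^b$ be the law \eqref{eq:cauchy} at $\theta=0$. Its density is within a factor $e$ of the standard Cauchy density. We construct $b_j\in\mathcal B$ with $b_j'$ compactly supported and $0\le b_j\le1-2^{-j}$, starting from $b_0=0$.

Given $b_{j-1}$, let $\Q=\Q^{b_{j-1}}$ and let $\psi=\I^{-1}(\arctan-\Q\arctan)$ be the efficient influence function. It has a positive limit at $+\infty$. So there is $c_j>0$ with $\Q[\psi;X>x]\ge c_j/x$ for all large $x$. Choose a large $x_j\ge j$ to the right of the support of $b_{j-1}'$, and set
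\[
a=\frac{j}{\Q[\psi;X>x_j]}\le\frac{jx_j}{c_j},\qquad\delta_n=\frac{x_j^2}{10n},\qquad b_j=b_{j-1}+\frac a{\sqrt n}H\Big(\frac{x-x_j}{\delta_n}\Big).
\]
For every $n$,
\[
\int\frac{(b_j'-b_{j-1}')^2}{1+x^2}\,\dd x\lesssim\frac{a^2}{n\delta_nx_j^2}=\frac{10a^2}{x_j^4}\le\frac{10j^2}{c_j^2x_j^2}.
\]
We fix $x_j$ so large that this integral is at most $2^{-j}$. From now on $n$ is large enough that $a/\sqrt n\le2^{-j}$.

Let $\Q^{(n)}$ be proportional to $\exp(a1\{x>x_j\}/\sqrt n)\Q$. Suppose the data are drawn from $\Q^{(n)}$, while $T_n$ is given the derivatives of $b_{j-1}$. By Le Cam's third lemma, $\sqrt nT_n\to\mathcal N(j,\I^{-1})$ in distribution. The total variation distance between $\Q^{(n)}$ and $\Q^{b_j}$ is $O(n^{-3/2})$, so the same limit holds for data drawn from $\Q^{b_j}$.

The derivatives of $b_j$ and $b_{j-1}$ differ only on $[x_j,x_j+\delta_n]$. This interval contains an observation with probability at most $n\delta_ne/(\pi x_j^2)\le1/10$. Hence, for some large $n=n_j\ge j$,
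\[
\Pr\big(\sqrt{n_j}\,T_{n_j}>j\big)>1/3\qquad\text{in the model }b_j .
\]
This fixes $b_j$. At the next step we also require $x_{j+1}$ to satisfy $n_j\sup_{b\in\mathcal B}\Q^b(X>x_{j+1})\le1/50$.

The limit $b=\lim_jb_j$ is smooth and takes values in $[0,1]$. The derivatives of the increments have disjoint supports, so $b\in\mathcal B$. Since $b=b_j$ on $(-\infty,x_{j+1}]$, the laws $\Q^b$ and $\Q^{b_j}$ agree conditionally on that half-line. Samples of size $n_j$ from the two laws can therefore be coupled so that they coincide and lie in the half-line, with probability at least $1-1/25$. It follows that $\Pr(\sqrt{n_j}\,T_{n_j}>j)>1/4$ in the model $b$, for every $j$. So $\sqrt nT_n$ is not tight in this model, which contradicts efficiency. \qed

\end{document}
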